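\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\mm}{\vspace{0.09in}}

\begin{document}

\title{Measuring Chern numbers in two dimensions by Hamiltonian evolution past a knife edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern number of every gapped two-band lattice Hamiltonian in two dimensions is an exact linear function of in situ densities. An unpolarized particle is released from one site, meets an absorbing half plane at time $t$, and is imaged at time $2t$. Its displacement along the edge measures a mean oriented area $\A(t)$, and $C=8\int_0^\infty\A(t)\,dt/t$. The edge profile is arbitrary, and no force, band preparation, spin resolution or momentum resolution is needed. Finite-time errors are exponentially small. Near a Dirac transition, $\A$ follows a universal curve whose amplitude is the signed jump of $C$. The method extends to disordered multiband lattices with separated transition frequencies. We also prove that, under free evolution alone, no expectation value separates all Hamiltonians of a given Chern number from all trivial ones.
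\end{abstract}
\maketitle

The phases of two-dimensional band insulators without protecting symmetries are labeled by the Chern number $C$, which fixes the Hall conductance and the net number of chiral edge modes~\cite{TKNN,Haldane,Hasan}. In a solid the Fermi sea selects the occupied bands, and $C$ is read from transport. In engineered lattices the most accessible state is often a particle on a single site. Without a spin polarization this state occupies all bands equally, so their Hall responses cancel.

Ultracold atoms and photonic lattices have nevertheless yielded several ways to measure $C$~\cite{Cooper,Ozawa}. One can load a chosen band and record its drift under a force~\cite{Price,Aidelsburger,Chen} or its depletion under circular shaking~\cite{Tran,Asteria}. One can reconstruct Bloch states or quench dynamics in momentum space~\cite{Flaschner,Wang,Tarnowski,BIS}. One can also pump a lossy lattice at selected frequencies and vary the magnetic flux~\cite{Defossez}. Each of these methods selects states by energy or resolves their momentum and spin.

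Previous work has sought the invariant in the spreading of a localized particle. For one-dimensional chiral lattices, the mean chiral displacement~\cite{Cardano} and the displacement at absorption~\cite{Rudner,Rakovszky} give the winding number. In two dimensions, Zhang, Sanders, Apers, Goyal and Feder~\cite{Zhang} found that a kink in the width of the cloud marks a gap closing, and that rings in the density accompany $C\neq0$ for a family of spin-orbit Hamiltonians at large mass. As they point out, the kink need not signal a change of topology, and the rings do not give the value of $C$. Neural networks trained on a family of models can classify such images~\cite{Ming}.

A separate line of work relates Berry curvature to correlations of the motion. The amplitudes~\cite{Cserti}, orientation~\cite{Shen} and areal rate~\cite{Predin} of Zitterbewegung encode it, and Refs.~\cite{Shen,Predin} assemble $C$ from wave packets prepared at each Dirac point. Sum rules give $C$ from the current noise of a filled band~\cite{Neupert}, and the noise of thermal bosons can be fitted for Chern numbers~\cite{Braunstein}. Symmetrized correlations are accessible through weak loss~\cite{Pan,Geier} or two-outcome measurements~\cite{Fritz}. These are the closest antecedents of what follows.

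In this work we add one operation to the experiment of Ref.~\cite{Zhang}: a momentary absorption on one side of a line. The total density then gives $C$, with its sign, for every gapped two-band Hamiltonian. The formula has no model-dependent parameters and holds for absorption of any strength. To our knowledge it is the first such formula for an unpolarized, incoherent source and a spin-blind position measurement. We also show that no linear formula of this generality exists for free evolution alone. All results are analytical, and the longer derivations are in the Supplementary Material.

We consider a particle with $N$ internal states on the sites ${\bm r}=(x,y)\in\mathbb Z^2$, and set $\hbar=1$. The hopping amplitudes of $H$ are bounded and decay at least exponentially with distance. Disorder is allowed if its distribution is translation invariant, and all signals are then disorder averaged. The main case is the clean two-band Hamiltonian
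\begin{equation}
H({\bm k})=h_0({\bm k})+{\bm h}({\bm k})\cdot\bm\sigma ,
\label{eq:H}
\end{equation}
with energies $E_\pm=h_0\pm|{\bm h}|$ and splitting $\omega=2|{\bm h}|>0$. Write ${\bm n}={\bm h}/|{\bm h}|$ and $\partial_j=\partial/\partial k_j$. The lower band has projector $P=(1-{\bm n}\cdot\bm\sigma)/2$, and its Berry curvature and Chern number are
\begin{equation}
\Omega=\tfrac12\,{\bm n}\cdot(\partial_x{\bm n}\times\partial_y{\bm n}),\qquad
C=\frac1{2\pi}\int d{\bm k}\,\Omega .
\end{equation}
The model of Ref.~\cite{Zhang}, realized in Ref.~\cite{Wu}, has $h_0=0$ and
\begin{eqnarray}
h_x&=&2t_1\cos k_x,\qquad h_y=2t_1\cos k_y,\nonumber\\
h_z&=&m+2t_2(\sin k_x+\sin k_y).
\label{eq:model}
\end{eqnarray}

The particle starts at the origin in the state $\rho_0=|{\bm 0}\rangle\langle{\bm 0}|\otimes\openone/N$, which for $N=2$ is the average of spin-up and spin-down runs. It evolves with $U(t)=e^{-iHt}$. At time $t$ an instantaneous mask multiplies its wave function by $\mu(y-a)$, where the integer $a$ locates the edge. The transmission $\mu$ is any complex function with $|\mu|\le1$ that equals constants $\mu_\pm$ for $\pm y>\ell$. We require only a nonzero contrast,
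\begin{equation}
\eta=|\mu_+|^2-|\mu_-|^2\neq0 .
\end{equation}
A perfect knife edge has $\mu_+=1$ and $\mu_-=0$. At time $2t$ one records the surviving density $p_a({\bm r})$, summed over spin and not renormalized. The signal is its first moment along the edge, summed over edge positions:
\begin{equation}
D_x(t)=\sum_a\sum_{\bm r}x\,p_a({\bm r}).
\label{eq:D}
\end{equation}
The terms decay exponentially once $a$ leaves the cloud. Moving the edge is equivalent to moving the source, so $D_x$ is also the dipole moment of a row of independent particles crossing one fixed edge. Interchanging $x$ and $y$ throughout defines $D_y$.

Let $d_j(t)=U^\dagger(t)r_jU(t)-r_j$ be the displacement operator, and let $\langle\cdot\rangle$ denote the average in $\rho_0$ and over disorder. Our first result is that the edge profile drops out exactly:
\begin{eqnarray}
D_x(t)&=&\eta\,\langle d_y(t)\,d_x(2t)\rangle ,\nonumber\\
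D_y(t)&=&\eta\,\langle d_x(t)\,d_y(2t)\rangle .
\label{eq:knife}
\end{eqnarray}
The reason is that, after the sum over $a$, the mask multiplies the density matrix by $\eta(y+y')/2$ plus a function of $y-y'$. The second part contains all the diffraction from the edge, and it produces no net displacement of an unpolarized source. The measured combination
\begin{eqnarray}
\A(t)&\equiv&\frac{D_y(t)-D_x(t)}{2\eta}\nonumber\\
&=&\tfrac12\langle d_x(t)d_y(2t)-d_y(t)d_x(2t)\rangle
\label{eq:area}
\end{eqnarray}
is the quantum counterpart of the mean oriented area of the triangle with vertices ${\bm 0}$, ${\bm r}(t)$ and ${\bm r}(2t)$.

For the Hamiltonian~(\ref{eq:H}) this area is easily evaluated. Put $Q=1-P$ and $f_t=1-e^{-i\omega t}$. Differentiating $U=e^{-iE_-t}P+e^{-iE_+t}Q$ gives the familiar sum of drift and Zitterbewegung,
\begin{eqnarray}
d_j(t)=iU^\dagger\partial_jU&=&t\,(P\,\partial_jE_-+Q\,\partial_jE_+)\nonumber\\
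&&+\,if_tP(\partial_jP)Q-if_t^*Q(\partial_jP)P .\quad
\end{eqnarray}
With $q=\tr[P(\partial_xP)Q(\partial_yP)]$, one finds
\begin{equation}
\tr[d_x(t)d_y(2t)]=2t^2\sum_\pm\partial_xE_\pm\,\partial_yE_\pm
+2\,{\rm Re}\,(f_tf_{2t}^*\,q).
\end{equation}
Interchanging $x$ and $y$ preserves the ballistic term and conjugates $q$. Moreover $\Omega=-2\,{\rm Im}\,q$ and ${\rm Im}(f_tf_{2t}^*)=g(\omega t)$, where
\begin{equation}
g(\theta)=2\sin\theta-\sin2\theta .
\end{equation}
Since $\langle\cdot\rangle=\frac12\int d{\bm k}\,(2\pi)^{-2}\tr(\cdot)$, it follows that
\begin{equation}
\A(t)=\frac1{8\pi^2}\int d{\bm k}\;\Omega({\bm k})\,g\big(\omega({\bm k})t\big).
\label{eq:Ak}
\end{equation}
The two bands add here, because both the curvature and the transition frequency change sign between them. Equation~(\ref{eq:Ak}) is an infinite-temperature, time-domain form of the relations in Refs.~\cite{Predin,Neupert}, and Eq.~(\ref{eq:knife}) turns it into a statement about densities.

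Now $\int_0^\infty g(\omega t)\,dt/t=\pi/2$ for every $\omega>0$. Likewise, the Fourier series of the sawtooth gives $\sum_{j\ge1}g(j\theta)/j=\pi/2$ for $0<\theta<\pi$. The partial integrals and sums are uniformly bounded, so both operations commute with the momentum integral. We obtain the main result,
\begin{equation}
C=8\int_0^\infty\frac{dt}{t}\,\A(t)=8\sum_{j=1}^\infty\frac{\A(j\delta)}{j},
\label{eq:main}
\end{equation}
where $\delta$ is any time step smaller than $\pi/\max_{\bm k}\omega$. It holds for all gapped Hamiltonians~(\ref{eq:H}), whatever the dispersion, symmetry or value of $C$.

An experiment has only a finite time available. Suppose that $\Delta\le\omega({\bm k})\le\pi/2\delta$, and that masks are applied up to a time $T=J\delta\ge1/\Delta$. Then the weighted sum
\begin{equation}
C_T=8\sum_{j=1}^J e^{-\Delta(j\delta)^2/2T}\,\frac{\A(j\delta)}{j}
\label{eq:CT}
\end{equation}
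satisfies
\begin{equation}
|C_T-C|\le4\mathcal N e^{-\Delta T/2},\qquad
\mathcal N=\frac1{2\pi}\int d{\bm k}\,|\Omega| .
\label{eq:error}
\end{equation}
For finite-range hopping, $\mathcal N$ is at most the area of the convex hull of the hopping vectors, however small the gap. Every nearest-neighbor model on the square lattice therefore has $\mathcal N\le2$, and rounding $C_T$ gives $C$ once $\Delta T\ge6$. The densities displayed in Ref.~\cite{Zhang} have $m=-20t_1$ and $t_2=4.5t_1$ or $5.5t_1$. Both gaps exceed $2t_1$, so a total evolution time $2T=6/t_1$ suffices. Those densities were shown at times $28/t_1$ and $23/t_1$.

Close to a transition, a single value of $t$ is already informative. Let ${\bm h}$ depend analytically on a parameter $\lambda$. Suppose that at $\lambda=0$ it vanishes only at points ${\bm K}_\alpha$ where $\mathcal J_\alpha=\partial_\lambda{\bm h}\cdot(\partial_x{\bm h}\times\partial_y{\bm h})\neq0$. Define
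\begin{equation}
\chi_\alpha={\rm sgn}\,\mathcal J_\alpha,\qquad
\gamma_\alpha=\frac{|\mathcal J_\alpha|}{|\partial_x{\bm h}\times\partial_y{\bm h}|}.
\end{equation}
The gap at the cone $\alpha$ is $2\gamma_\alpha|\lambda|$ to leading order. As usual~\cite{Haldane}, the Chern number jumps by $[C]=\sum_\alpha\chi_\alpha$ when $\lambda$ increases through zero. For every $z>0$ we find
\begin{equation}
\lim_{\lambda\to0^\pm}\A\!\left(\frac z{|\lambda|}\right)
=\pm\frac1{8\pi}\sum_\alpha\chi_\alpha F(2\gamma_\alpha z),
\label{eq:scaling}
\end{equation}
with the universal function
\begin{equation}
F(u)=u\int_u^\infty\frac{g(\theta)}{\theta^2}\,d\theta
=g(u)+2u\int_u^{2u}\frac{\cos\theta}{\theta}\,d\theta .
\end{equation}
It is positive for $0<u\le\pi/4$ and behaves as $(2\ln2)u$ for small $u$.

If there is one cone, or if symmetry gives all cones the same gap $\Delta$, the limit in Eq.~(\ref{eq:scaling}) is $\pm[C]F(\Delta t)/8\pi$. The velocities and anisotropies of the cones have canceled. The signal then vanishes at a gap closing that leaves $C$ unchanged, and otherwise its amplitude is the signed jump. This supplies the distinction that the kink of Ref.~\cite{Zhang} leaves open. For the model~(\ref{eq:model}) with increasing $m$, one has $\mathcal J_\alpha=4t_1^2\sin k_x\sin k_y$ and $\gamma_\alpha=1$. The amplitudes are thus $+1$, $-2$ and $+1$ at $m=-4|t_2|$, $0$ and $4|t_2|$.

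We now ask whether the mask could be omitted in favor of a better observable. Take any gapped Hamiltonian~(\ref{eq:H}), with Chern number $C$. We construct two ensembles whose members all have its energies $E_\pm({\bm k})$, by changing only the unit vector ${\bm n}$:
\begin{eqnarray}
{\rm (i)}&&{\bm n}({\bm k})\to R\,{\bm n}({\bm k}+{\bm k}_0),\nonumber\\
{\rm (ii)}&&{\bm n}({\bm k})\to R\,(\cos{\bm k}\cdot{\bm b},\,\sin{\bm k}\cdot{\bm b},\,0).
\label{eq:ensembles}
\end{eqnarray}
The rotation $R\in{\rm SO}(3)$ and the shift ${\bm k}_0$ are uniformly random. The lattice vector ${\bm b}$ is drawn with probability $|\hat{\bm n}({\bm b})|^2$, where $\hat{\bm n}$ denotes the Fourier coefficients of ${\bm n}$; these probabilities sum to one by Parseval's identity. Every member of (i) has Chern number $C$, and every member of (ii) is trivial. In both ensembles the unit vector has zero mean and
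\begin{equation}
\overline{n_\alpha({\bm k})n_\beta({\bm k}')}
=\frac{\delta_{\alpha\beta}}3\sum_{\bm b}|\hat{\bm n}({\bm b})|^2
\cos[({\bm k}-{\bm k}')\cdot{\bm b}].
\end{equation}
But $U=e^{-ih_0t}(\cos|{\bm h}|t-i\,{\bm n}\cdot\bm\sigma\sin|{\bm h}|t)$ is of first degree in ${\bm n}$. The average of $U({\bm k})\rho({\bm k},{\bm k}')U^\dagger({\bm k}')$ therefore involves only these two moments. Hence the two ensembles give the same averaged state at all times, for every initial state $\rho$.

Any fixed linear combination of expectation values consequently has the same mean in (i) and (ii). This covers spin-resolved moments of a localized source, density differences between a ring and its surroundings, and even momentum-space observables. No such quantity can lie above a threshold for all Hamiltonians with a given $C\neq0$ and below it for all trivial ones. In particular, none equals $C$. Long-time averages do not help, because for flat bands the evolution is periodic. Thus the mean chiral displacement has no model-independent analog for the Chern number. The argument leaves room for criteria tailored to one family of models, and for nonlinear processing of many images. The mask evades it because the density then contains four evolution operators.

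Equation~(\ref{eq:knife}) holds for any $N$ and with disorder, which allows an extension of Eq.~(\ref{eq:main}). Let $P$ project onto the states below a spectral gap, and let $C$ be their Chern number, defined in real space if there is disorder~\cite{Bellissard}. Let a compact set $S\subset(0,\infty)$ contain all energy differences across the gap. Let a compact set $S'$ contain all absolute energy differences on the same side of the gap. In a clean lattice only differences at equal ${\bm k}$ count, and a direct gap is enough. If $S$ and $S'$ are disjoint, then
\begin{equation}
C=2\pi N\int_0^\infty w(t)\,\A(t)\,dt ,
\label{eq:general}
\end{equation}
where the rapidly decaying weight $w$ is constructed explicitly from $S$ and $S'$ alone. In particular, the result is exact for any disorder and any number of bands whenever the gap exceeds the widths of the spectra on its two sides.

Some spectral information is unavoidable beyond two bands. Append a decoupled flat level to a two-band Chern insulator. The lowest band has Chern number $0$ or $C$ according to whether this level lies below or above the rest. Yet for an unpolarized source and spin-independent operations, no total density depends on the energy of that level.

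The protocol tolerates several imperfections. Blurring the image with a centered point-spread function leaves first moments unchanged. An incoherent mixture of source sites, centered on the origin, adds the same constant to $D_x$ and $D_y$, and this cancels in $\A$. For the model~(\ref{eq:model}), the pure spin-up source of Ref.~\cite{Zhang} can be used if a real mask is alternated with its mirror image. When the condition for Eq.~(\ref{eq:general}) fails, on-site disorder $V$ still changes $C_T$ by at most $48\|V\|v^2T^3$, where $v=\max_j\|[H,r_j]\|$.

The method does assume noninteracting particles, no coherence between source sites, and a mask that is fast compared with the dynamics. Its main cost is statistical, since the displacement is a fraction of a lattice constant while the cloud has a radius of order $vT$. With edge positions $|a|\le L$ covering the cloud, $O[(LvT/\eta)^2]$ single-particle runs give $C_T$ to fixed accuracy.

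These results show that the in situ density of an initially localized particle gives the Chern number itself, once a knife edge is placed in its path. The same data distinguish topological from non-topological gap closings, and the formula applies to all two-band models without calibration against any of them. The required loss could be produced by a brief resonant light pulse in an optical lattice, or by an absorber in one plane of a waveguide array.

\begin{thebibliography}{99}
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. {\bf 49}, 405 (1982).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 61}, 2015 (1988).
\bibitem{Hasan} M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. {\bf 82}, 3045 (2010).
\bibitem{Cooper} N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. {\bf 91}, 015005 (2019).
\bibitem{Ozawa} T. Ozawa {\it et al.}, Rev. Mod. Phys. {\bf 91}, 015006 (2019).
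\bibitem{Price} H. M. Price and N. R. Cooper, Phys. Rev. A {\bf 85}, 033620 (2012).
\bibitem{Aidelsburger} M. Aidelsburger {\it et al.}, Nat. Phys. {\bf 11}, 162 (2015).
\bibitem{Chen} C. Chen {\it et al.}, Phys. Rev. Lett. {\bf 131}, 133601 (2023).
\bibitem{Tran} D. T. Tran, A. Dauphin, A. G. Grushin, P. Zoller, and N. Goldman, Sci. Adv. {\bf 3}, e1701207 (2017).
\bibitem{Asteria} L. Asteria {\it et al.}, Nat. Phys. {\bf 15}, 449 (2019).
\bibitem{Flaschner} N. Fl\"aschner {\it et al.}, Science {\bf 352}, 1091 (2016).
\bibitem{Wang} C. Wang, P. Zhang, X. Chen, J. Yu, and H. Zhai, Phys. Rev. Lett. {\bf 118}, 185701 (2017).
\bibitem{Tarnowski} M. Tarnowski {\it et al.}, Nat. Commun. {\bf 10}, 1728 (2019).
\bibitem{BIS} L. Zhang, L. Zhang, S. Niu, and X.-J. Liu, Sci. Bull. {\bf 63}, 1385 (2018).
\bibitem{Defossez} A. Defossez, B. Bermond, L. Peralta Gavensky, and N. Goldman, arXiv:2605.07948.
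\bibitem{Cardano} F. Cardano {\it et al.}, Nat. Commun. {\bf 8}, 15516 (2017).
\bibitem{Rudner} M. S. Rudner and L. S. Levitov, Phys. Rev. Lett. {\bf 102}, 065703 (2009).
\bibitem{Rakovszky} T. Rakovszky, J. K. Asb\'oth, and A. Alberti, Phys. Rev. B {\bf 95}, 201407 (2017).
\bibitem{Zhang} W.-W. Zhang, B. C. Sanders, S. Apers, S. K. Goyal, and D. L. Feder, Phys. Rev. Lett. {\bf 119}, 197401 (2017); arXiv:1707.01839.
\bibitem{Ming} Y. Ming, C.-T. Lin, S. D. Bartlett, and W.-W. Zhang, npj Comput. Mater. {\bf 5}, 88 (2019).
\bibitem{Cserti} J. Cserti and G. D\'avid, Phys. Rev. B {\bf 82}, 201405 (2010).
\bibitem{Shen} X. Shen, Y.-Q. Zhu, and Z. Li, Phys. Rev. B {\bf 106}, L180301 (2022).
\bibitem{Predin} S. Predin, arXiv:2604.08145.
\bibitem{Neupert} T. Neupert, C. Chamon, and C. Mudry, Phys. Rev. B {\bf 87}, 245103 (2013).
\bibitem{Braunstein} Z.-W. Wang and S. L. Braunstein, arXiv:2608.18527.
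\bibitem{Pan} L. Pan, X. Chen, Y. Chen, and H. Zhai, Nat. Phys. {\bf 16}, 767 (2020).
\bibitem{Geier} K. T. Geier and P. Hauke, PRX Quantum {\bf 3}, 030308 (2022).
\bibitem{Fritz} T. Fritz, New J. Phys. {\bf 12}, 083055 (2010).
\bibitem{Wu} Z. Wu {\it et al.}, Science {\bf 354}, 83 (2016).
\bibitem{Bellissard} J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. {\bf 35}, 5373 (1994).
\bibitem{Bernstein} D. N. Bernstein, Funct. Anal. Appl. {\bf 9}, 183 (1975).
\bibitem{Udagawa} M. Udagawa and E. J. Bergholtz, J. Stat. Mech. P10012 (2014).
\end{thebibliography}

\appendix

\begin{widetext}

\begin{center}
{\bf Supplementary Material}
\end{center}

We begin with the knife-edge identity~(\ref{eq:knife}). Call an operator covariant if translating it is the same as translating the disorder; in a clean lattice this means translation invariant. The covariant operators with exponentially decaying matrix elements form an algebra. It contains $H$, $U(t)$ and the projectors below spectral gaps, and it is closed under commutators with $x$ and $y$. On this algebra $\langle\cdot\rangle$ is the trace per state~\cite{Bellissard}. Translation invariance of the disorder distribution gives $\langle AB\rangle=\langle BA\rangle$, and $\langle[r_j,A]\rangle=0$ because the commutator has no on-site elements. With $v_j=i[H,r_j]$,
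\begin{equation}
d_j(t)=\int_0^tU^\dagger(s)\,v_j\,U(s)\,ds ,\qquad
\langle d_j(t)\rangle=t\langle v_j\rangle=0,\qquad
\|d_j(t)\|\le vt .
\label{eq:zero}
\end{equation}

Let $\rho=U\rho_0U^\dagger$ and $X=U^\dagger xU=x+d_x(t)$, where $U=U(t)$. Write $\rho_{{\bm r}{\bm r}'}$ and $X_{{\bm r}'{\bm r}}$ for their $N\times N$ blocks, and leave the disorder average implicit. The part of Eq.~(\ref{eq:D}) with $|a|\le L$ is
\begin{equation}
D_x^{(L)}=\sum_{{\bm r},{\bm r}'}\tr(X_{{\bm r}'{\bm r}}\,\rho_{{\bm r}{\bm r}'})\,K_L(y,y'),\qquad
K_L(y,y')=\sum_{a=-L}^L\mu(y-a)\,\mu(y'-a)^* .
\label{eq:DL}
\end{equation}
The blocks of $\rho$ decay exponentially in both arguments, so the sums converge absolutely against any kernel of polynomial growth. A constant kernel contributes a multiple of $\Tr(X\rho)=\langle d_x(2t)\rangle=0$. We may therefore replace $K_L$ by
\begin{equation}
R_L=K_L-L\left(|\mu_+|^2+|\mu_-|^2\right).
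\end{equation}
For the same reason, a constant $|\mu_\mp|^2$ may be subtracted from the kernel of a single edge with $\pm a>\ell$. The remainder vanishes unless $\max(|y|,|y'|)\ge|a|-\ell$, which proves the exponential convergence of Eq.~(\ref{eq:D}).

Once $L\ge|y|+|y'|+\ell$, increasing $L$ by one adds exactly $|\mu_+|^2+|\mu_-|^2$ to $K_L$. Hence $R_L$ becomes equal to a limit $R(y,y')$, and $|R_L|\le4(|y|+|y'|+\ell)+1$ for all $L$. By dominated convergence, $D_x$ is given by Eq.~(\ref{eq:DL}) with the kernel $R$. For large $L$, raising both $y$ and $y'$ by one adds a term $|\mu_+|^2$ to $K_L$ and removes a term $|\mu_-|^2$. Thus $R(y+1,y'+1)=R(y,y')+\eta$, and
\begin{equation}
R(y,y')=\eta\,\frac{y+y'}2+\kappa(y-y')
\label{eq:R}
\end{equation}
for some function $\kappa$ of at most linear growth.

To treat the second term, define $Y_{{\bm r}'{\bm r}}=\kappa(y-y')\,[d_x(t)]_{{\bm r}'{\bm r}}$. This operator is covariant and exponentially decaying, and its on-site elements are those of $\kappa(0)d_x(t)$. Since $x$ is diagonal, the contribution of $\kappa$ is
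\begin{equation}
\kappa(0)\Tr(x\rho)+\Tr(Y\rho)
=\kappa(0)\langle d_x(t)\rangle+\langle U^\dagger YU\rangle
=\kappa(0)\langle d_x(t)\rangle+\langle Y\rangle
=2\kappa(0)\langle d_x(t)\rangle=0 .
\end{equation}
The first term of Eq.~(\ref{eq:R}) gives
\begin{equation}
\frac\eta2\Tr\big(\rho\{X,y\}\big)
=\frac\eta2\Tr\big(\rho_0\{x+d_x(2t),\,y+d_y(t)\}\big)
=\eta\,\langle d_y(t)\,d_x(2t)\rangle .
\label{eq:anticomm}
\end{equation}
Here we used $x|{\bm 0}\rangle=y|{\bm 0}\rangle=0$ and cyclicity. Interchanging $x$ and $y$ completes the proof of Eq.~(\ref{eq:knife}).

\mm Two variations on the source were mentioned in the main text. If the source is at $(x_0,y_0)$, write $x=x_0+(x-x_0)$. The second part gives the result above. The first multiplies the surviving probability and adds
\begin{equation}
x_0\left[L\left(|\mu_+|^2+|\mu_-|^2\right)+\kappa(0)+\eta y_0\right]
\end{equation}
at large $L$. For a bounded, centered distribution of sources only $\eta\,\overline{x_0y_0}$ remains, and this is the same in $D_x$ and $D_y$.

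For a polarized source at the origin, take $\mu$ real, so that $\kappa$ is even. The mirrored mask $\mu(a-y)$ has the kernel $K_L(-y,-y')$. Half the difference of the two kernels tends to $\eta(y+y')/2$, which gives the middle expression in Eq.~(\ref{eq:anticomm}) for any initial spin. When $h_0=0$, the $d_j$ are traceless $2\times2$ matrices at each ${\bm k}$. Their anticommutator is then a multiple of the identity, so the result does not depend on that spin.

\mm We next prove the finite-time bound~(\ref{eq:error}). Set $\theta=\omega\delta\in[\Delta\delta,\pi/2]$ and $\sigma^2=\Delta\delta^2/T$. By Eq.~(\ref{eq:Ak}),
\begin{equation}
C_T=\frac1{2\pi}\int d{\bm k}\,\Omega\;\frac2\pi\,s_J(\theta),\qquad
s_J(\theta)=\sum_{j=1}^Je^{-\sigma^2j^2/2}\,\frac{g(j\theta)}j .
\label{eq:sJ}
\end{equation}
For $\varphi\notin2\pi\mathbb Z$ the sawtooth series is $\sum_{j\ge1}\sin(j\varphi)/j=(\pi-\varphi)/2+\pi\lfloor\varphi/2\pi\rfloor$, and its partial sums are bounded. Average it over a Gaussian shift of $\varphi$ with variance $\sigma^2$. If $\Phi(u)$ is the probability that a standard normal variable exceeds $u$, the result for $0<\varphi\le\pi$ is
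\begin{equation}
\sum_{j\ge1}e^{-\sigma^2j^2/2}\,\frac{\sin j\varphi}j=\frac{\pi-\varphi}2-\pi\beta(\varphi),\qquad
\beta(\varphi)=\Phi\Big(\frac\varphi\sigma\Big)-\Phi\Big(\frac{2\pi-\varphi}\sigma\Big)+\Phi\Big(\frac{2\pi+\varphi}\sigma\Big)-\cdots .
\end{equation}
The series for $\beta$ alternates with nonincreasing terms, so $0\le\beta(\varphi)\le\Phi(\varphi/\sigma)\le\frac12e^{-\varphi^2/2\sigma^2}$. The terms linear in $\theta$ cancel in $s_\infty$, leaving
\begin{equation}
\Big|s_\infty(\theta)-\frac\pi2\Big|=\big|2\pi\beta(\theta)-\pi\beta(2\theta)\big|\le\pi e^{-\Delta T/2}.
\end{equation}
Since $|g|\le3$ and $\sigma^2J^2=\Delta T\ge1$, the omitted terms obey
\begin{equation}
|s_\infty-s_J|\le3\int_J^\infty e^{-\sigma^2u^2/2}\,\frac{du}u
\le\frac3{\sigma^2J^2}\,e^{-\sigma^2J^2/2}\le3e^{-\Delta T/2}.
\end{equation}
Therefore $|2s_J/\pi-1|\le(2+6/\pi)e^{-\Delta T/2}<4e^{-\Delta T/2}$, and Eq.~(\ref{eq:sJ}) yields Eq.~(\ref{eq:error}).

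The bound on $\mathcal N$ follows by counting preimages; see Ref.~\cite{Udagawa} for the related restriction of $C$ by the hopping range. By the area formula, $\mathcal N$ is the number of solutions of ${\bm n}({\bm k})={\bm e}$, averaged over unit vectors ${\bm e}$. The solutions of ${\bm n}=\pm{\bm e}$ are the common zeros of the two components of ${\bm h}$ perpendicular to ${\bm e}$. For almost every ${\bm e}$ these zeros are nondegenerate. The two components are Laurent polynomials in $e^{ik_x}$ and $e^{ik_y}$, with exponents in the convex hull $\Pi$ of the hopping vectors. Bernstein's theorem~\cite{Bernstein} states that such a pair has at most $2\,{\rm area}(\Pi)$ isolated common zeros in $(\mathbb C\setminus\{0\})^2$. Hence $\mathcal N\le{\rm area}(\Pi)$. For nearest neighbors this area is $2$, and $8e^{-3}<1/2$.

For the quoted parameters of the model~(\ref{eq:model}), put $u=2-\sin k_x-\sin k_y\ge0$. Then $\cos^2k_x+\cos^2k_y\ge u(2-u)$. For $t_2=5.5t_1$ this gives $|{\bm h}|^2/t_1^2\ge117u^2-36u+4>1$. For $t_2=4.5t_1$ one has $|h_z|=(2+9u)t_1\ge2t_1$. Thus $\Delta=2t_1$ is admissible in both cases.

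\mm The estimates for disorder and shot noise follow from Eq.~(\ref{eq:zero}). An on-site potential $V$ leaves $v_j$ unchanged and changes $U(s)$ by at most $\|V\|s$ in norm. It therefore changes $d_j(t)$ by at most $\|V\|vt^2$, and $\A(t)$ by at most $6\|V\|v^2t^3$. Summing in Eq.~(\ref{eq:CT}) gives the bound $48\|V\|v^2T^3$.

For the shot noise, choose the index $j$, the orientation and the edge position $|a|\le L$ uniformly at random in each run. Record the final coordinate along the edge, or zero if the particle is lost. The mask commutes with the position and has norm at most one, so this coordinate has second moment at most $(2vj\delta)^2$. Multiplying it by $\pm8J(2L+1)e^{-\sigma^2j^2/2}/j\eta$, with the sign set by the orientation, gives an unbiased estimate of $C_T$ restricted to $|a|\le L$. Its variance is at most $[16(2L+1)vT/\eta]^2$.

\mm We now derive the scaling law~(\ref{eq:scaling}). Split the integral~(\ref{eq:Ak}) into discs of small radius $\varepsilon$ around the points ${\bm K}_\alpha$ and their complement. On the complement, $\Omega$ converges uniformly as $\lambda\to0^\pm$, and uniformly
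\begin{equation}
\omega t=\frac z{|\lambda|}\,\omega({\bm k},0)\pm z\,\partial_\lambda\omega({\bm k},0)+O(\lambda).
\end{equation}
The function $\omega({\bm k},0)^2$ is analytic and not constant, so its gradient is nonzero almost everywhere. The values of $\omega({\bm k},0)$ thus have an absolutely continuous distribution. Because $g$ is a sum of sines, the Riemann--Lebesgue lemma shows that this part of the integral tends to zero.

Within a disc, let $\varrho=|{\bm k}-{\bm K}_\alpha|+|\lambda|$. Since $\mathcal J_\alpha\neq0$, we have $|{\bm h}|\ge c\varrho$ for some $c>0$. The triple product ${\bm h}\cdot(\partial_x{\bm h}\times\partial_y{\bm h})$ and its ${\bm k}$-gradient vanish at $({\bm K}_\alpha,0)$, while its $\lambda$-derivative there is $\mathcal J_\alpha$. Consequently
\begin{equation}
\Omega=\frac{\lambda\mathcal J_\alpha}{2|{\bm h}|^3}+O(1/\varrho).
\end{equation}
The remainder contributes $O(\varepsilon)$, uniformly in $\lambda$. In the leading term set ${\bm k}={\bm K}_\alpha+|\lambda|{\bm p}$. The integrand is bounded by a multiple of $(1+|{\bm p}|)^{-3}$, and ${\bm h}/|\lambda|$ tends to $p_x\partial_x{\bm h}+p_y\partial_y{\bm h}\pm\partial_\lambda{\bm h}$. This vector ranges over a plane at distance $\gamma_\alpha$ from the origin, with area element $|\partial_x{\bm h}\times\partial_y{\bm h}|\,d{\bm p}$. By dominated convergence, and using the length $E$ of the vector as the radial variable, the leading term tends to
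\begin{equation}
\pm\pi\chi_\alpha\gamma_\alpha\int_{\gamma_\alpha}^\infty g(2zE)\,\frac{dE}{E^2}
=\pm\pi\chi_\alpha F(2\gamma_\alpha z).
\end{equation}
Dividing by $8\pi^2$ and letting $\varepsilon\to0$ proves Eq.~(\ref{eq:scaling}). If $g$ is replaced by $1$, each disc contributes $\pm\chi_\alpha/2$ to $C$ and the complement is continuous in $\lambda$, which confirms $[C]=\sum_\alpha\chi_\alpha$. The second expression for $F$ follows from one integration by parts.

\mm Finally, we prove Eq.~(\ref{eq:general}). For covariant operators set $\partial_jA=-i[r_j,A]$, which is the momentum derivative in a clean lattice. Then $v_j=\partial_jH$. The Chern number is
\begin{equation}
C=2\pi N\,\big\langle iP[\partial_xP,\partial_yP]\big\rangle ,
\label{eq:Creal}
\end{equation}
and it is an integer when the disorder is ergodic~\cite{Bellissard}. Complete the operator algebra in the inner product $(A,B)=\langle A^\dagger B\rangle$. On this Hilbert space $\Lv A=[H,A]$ is bounded and self-adjoint, and $d_j(t)=\int_0^te^{is\Lv}v_j\,ds$. Denote its spectral projections by $e(d\omega)$.

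With $Q=1-P$, the four blocks $PAP$, $QAQ$, $QAP$ and $PAQ$ form orthogonal invariant subspaces of $\Lv$. Left and right multiplication by $H$ commute, and $\Lv$ is their difference. Its spectrum therefore lies in $S$ on the block $QAP$, and in $S'\cup(-S')$ on the two diagonal blocks. In a clean lattice this argument applies separately at each ${\bm k}$.

Put $Z_j=Q(\partial_jP)P$. Differentiating $[H,P]=0$ gives $Qv_jP=-\Lv Z_j$, and hence
\begin{equation}
Q\,d_j(t)\,P=i\left(e^{it\Lv}-1\right)Z_j .
\end{equation}
Let $\tilde v_j=Pv_jP+Qv_jQ$, and define the finite complex measures $q(d\omega)=(Z_x,e(d\omega)Z_y)$ and $\tilde q(d\omega)=(\tilde v_x,e(d\omega)\tilde v_y)$. Orthogonality of the blocks gives
\begin{equation}
\langle d_x(t)d_y(2t)\rangle
=2\,{\rm Re}\int f_tf_{2t}^*\,q(d\omega)
+{\rm Re}\int\frac{f_tf_{2t}^*}{\omega^2}\,\tilde q(d\omega),
\end{equation}
where the last integrand is defined by continuity at $\omega=0$. Interchanging $x$ and $y$ conjugates both measures, so
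\begin{equation}
\A(t)=-2\int g(\omega t)\,{\rm Im}\,q(d\omega)-\int\frac{g(\omega t)}{\omega^2}\,{\rm Im}\,\tilde q(d\omega).
\label{eq:Aspec}
\end{equation}
The first measure is supported in $S$ and the second in $S'\cup(-S')$. Since $P(\partial_jP)P=0$, the total mass of $-2\,{\rm Im}\,q$ is
\begin{equation}
-2\,{\rm Im}\,\langle Z_x^\dagger Z_y\rangle=\big\langle iP[\partial_xP,\partial_yP]\big\rangle=\frac C{2\pi N}.
\label{eq:mass}
\end{equation}

It remains to separate the two terms of Eq.~(\ref{eq:Aspec}). As $S$ and $S'$ are disjoint, there is a smooth odd function $G$ that equals $1$ on $S$ and vanishes on $S'$ and near zero. Define
\begin{equation}
\Gamma(\omega)=-\sum_{l\ge1}2^{l-1}\,G(2^{-l}\omega).
\end{equation}
The sum is locally finite, so $\Gamma$ is smooth and odd, and it telescopes to $2\Gamma(\omega)-\Gamma(2\omega)=G(\omega)$. Let $\zeta$ be a smooth, even, compactly supported function equal to $1$ for $|\omega|\le2\max(S\cup S')$, and set
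\begin{equation}
w(t)=\frac2\pi\int_0^\infty\zeta(\omega)\,\Gamma(\omega)\sin(\omega t)\,d\omega .
\end{equation}
This weight decays faster than any power of $t$. Inverting the sine transform gives $\int_0^\infty w(t)\,g(\omega t)\,dt=G(\omega)$ on the supports of both measures. The bound $|g(\theta)|\le3\theta^2$ justifies integrating Eq.~(\ref{eq:Aspec}) against $w$ under the spectral integrals. The second term then vanishes, and the first becomes the mass~(\ref{eq:mass}). This is Eq.~(\ref{eq:general}).

\end{widetext}

\end{document}
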